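\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Rp}{\mathbb R_{\geq 0}}
\newcommand{\PO}{\mathbb P_0}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sL}{\mathscr L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\ODir}{\Omega_{\mathrm{Dir}}}
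\newcommand{\Obs}{\mathrm{Obs}^{cl}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cot}{Cot}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Bulk}{Bulk}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The Classical Bulk-Boundary Correspondence is Strict and Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rabinovich related the observables of a Poisson BV theory on $N$ to those of its universal bulk-boundary system on $N\times\Rp$ by an $\infty$-quasi-isomorphism of $\PO$-factorization algebras. He conjectured that the bulk-boundary observables are terminal among all extensions of the boundary observables that are topological along $\Rp$. We show that the correspondence is always realized by a strict quasi-isomorphism. We then prove the conjecture, among multiplicative factorization algebras, for every theory whose linearization has parametrices, and in particular for every elliptic theory. No weaker condition on the linearization suffices, and without multiplicativity the conjecture is false.
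\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper strengthens the classical bulk-boundary correspondence of Rabinovich \cite{R} in two ways. We replace his homotopy morphism by a strict one, and we show that the correspondence characterizes the whole bulk-boundary system by a universal property.

\subsection{Background}

A Poisson Batalin-Vilkovisky (BV) theory $\cT$ on a manifold $N$ is a perturbative classical field theory whose fields $\sL$ carry a shifted Poisson bivector $\Pi$, which may be degenerate. Butson and Yoo \cite{BY} introduced these theories. They attached to $\cT$ a symplectic BV theory $\cZ(\cT)$ on $M=N\times\Rp$ with a boundary condition, and studied its universality among field theories. The Poisson sigma model arises in this way, as does Chern-Simons theory with its chiral boundary condition. One obtains two $\PO$-factorization algebras of observables \cite{BY,Rcl}:
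\[
\cA=\Obs_{\cT}\ \text{ on } N,\qquad \cG=\Obs_{\cZ(\cT),\cT}\ \text{ on } M.
\]
Let $\rho:M\to N$ be the projection. The main theorem of \cite{R} is an $\infty$-quasi-isomorphism $\cA\rightsquigarrow\rho_*\cG$ over the bar-cobar resolution of the operad for $\PO$-prefactorization algebras. A strict map was known for free theories, by Gwilliam, Rabinovich and Williams \cite{GRW}. Conjecture~1 of \cite{R} asserts that $\cG$ is terminal among the $\PO$-factorization algebras that push forward to $\cA$ and are stratified locally constant along $\Rp$.

The model for this conjecture is Thomas's Swiss cheese theorem for $E_n$-algebras \cite{Th}. On the Poisson side, the closest results we know are Safronov's additivity theorem \cite{Sa} and Farr's recent identification of the center of a $\mathbb P_n$-algebra with its Melani-Safronov center \cite{Fa}. These treat a single algebra, whereas $\cA$ need not be locally constant on $N$. Our proofs do not use them.

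\subsection{Statement and Interpretation of Results}

Let $\pi:\rho_*\cG\to\cA$ be the restriction of observables to the fields pulled back from $N$. It preserves products and differentials, but not brackets.

\begin{theorem}\label{thm:strict}
For every Poisson BV theory $\cT$ on $N$ there is a strict quasi-isomorphism of $\PO$-prefactorization algebras
\[
J:\Obs_\cT\longrightarrow\rho_*\bigl(\Obs_{\cZ(\cT),\cT}\bigr)
\]
with $\pi J=\id$.
\end{theorem}

A factorization algebra $\cF$ is \emph{multiplicative} if $\cF(\emptyset)\simeq\RR$ and $\cF(W_1)\otimes\cF(W_2)\simeq\cF(W_1\sqcup W_2)$. A precosheaf $\cF$ on $M$ is \emph{topological along $\Rp$} if $\cF(U\times I)\to\cF(U\times I')$ is an equivalence for every open $U\subseteq N$ and all nonempty open intervals $I\subseteq I'$ of $\Rp$ that both contain $0$ or both omit it. Let $\Bulk(\cT)$ be the $\infty$-category of pairs $(\cF,u)$ in which
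\begin{enumerate}
\item $\cF$ is a multiplicative $\PO$-factorization algebra on $M$, topological along $\Rp$;
\item $u:\cA\to\rho_*\cF$ is an equivalence.
\end{enumerate}
We do not assume that $\cF$ comes from a field theory. The conjecture leaves its homotopical setting open, and we fix one in Sections \ref{sec:FA} and \ref{sec:defs}: observables are complexes of differentiable vector spaces, filtered by Taylor order, and colimits and tensor products are completed.

We call $\cT$ \emph{regular} if its linearization $(\sL,\ell_1)$ has parametrices supported arbitrarily near the diagonal (Definition \ref{def:regular}). Elliptic theories are regular, and ellipticity is part of the definition of a bulk-boundary system in \cite{Rcl}.

\begin{theorem}\label{thm:terminal}
If $\cT$ is regular, then $(\cG,J)$ is a terminal object of $\Bulk(\cT)$. That is, it belongs to $\Bulk(\cT)$, and for every $(\cF,u)$ the space of maps $\cF\to\cG$ compatible with the boundary identifications is contractible.
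\end{theorem}

Both regularity and multiplicativity are needed. Write $\Pi^{(0)}$ for the constant term of $\Pi$.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] If $\Pi^{(0)}=0$ and $\cG$ is multiplicative, then $\cT$ is regular.
\item[(b)] Let $\cT$ be regular, with $\Pi=0$ and with $\sL^!_c(U)$ not acyclic for some $U$. Then $\cF(W)=\cA(\rho(W))$ is a $\PO$-factorization algebra on $M$, topological along $\Rp$, with $\rho_*\cF=\cA$. No map $\cF\to\cG$ becomes an equivalence under $\rho_*$.
\end{enumerate}
\end{theorem}

By (a), the conclusion of Theorem \ref{thm:terminal} holds for all theories with a given linearization if and only if that linearization is regular. We do not decide whether an individual non-regular theory with $\Pi^{(0)}\neq0$ can satisfy it. By (b), the conjecture is false if ``factorization algebra'' refers to codescent alone, which is the only axiom mentioned in \cite{R}. This happens already for the Poisson sigma model with target $\RR$.

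Theorem \ref{thm:terminal} supplies a converse to the correspondence: the boundary determines the bulk, together with all its symmetries.

\begin{corollary}
For regular theories $\cT,\cT'$ on $N$, the functor $\rho_*$ identifies the space of equivalences $\Obs_{\cZ(\cT),\cT}\simeq\Obs_{\cZ(\cT'),\cT'}$ with the space of equivalences $\Obs_\cT\simeq\Obs_{\cT'}$.
\end{corollary}

\begin{proof}
A boundary equivalence has a contractible space of extensions. Each extension is a map between terminal objects, hence an equivalence.
\end{proof}

\subsection{Why is the Bulk Terminal?}

We construct a map $\cF\to\cG$ order by order. The cotangent complex of $\cF$ at its base point is an ordinary cosheaf $C$, and to first order the map is a morphism $f$ from $C$ to the cosheaf of linear observables of the base fields. By regularity, the linear observables of the fiber fields are dual to those of the base fields. This duality assembles the obstructions to existence and uniqueness into tensor powers of the fiber of $f$. That fiber corresponds to a sheaf pulled back from $N$, and so do its tensor powers. The obstructions then vanish because $H^\bullet_c(\Rp)=0$.

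\subsection{Plan of the Paper}

Section \ref{sec:homotopy} describes mapping spaces of $\PO$-prefactorization algebras by a Maurer-Cartan equation. Section \ref{sec:obs} recalls the observables and proves the duality just mentioned. Section \ref{sec:proofs} proves the three theorems. The proof of Theorem \ref{thm:strict} uses only Section \ref{sec:recall}.

\subsection{Conventions}

\begin{itemize}
\item We work over $\RR$, with cohomological gradings. The $\PO$-bracket has degree $+1$. Graded bundles have finite total rank. Signs and normalizations for observables are those of \cite{R}.
\item $\sL$ is the sheaf of sections of $L$, $\sL^!$ is that of $L^*\otimes\mathrm{Dens}_N$, and a subscript $c$ means compact support.
\item $\Omega$ is the de Rham complex of $\Rp$, with coordinate $t$. The subcomplex $\ODir$ consists of the forms whose pullback to $0$ vanishes.
\item $i:N\to M$ is the inclusion of the boundary. A \emph{box} is an open set $U\times I$ with $I$ an interval. We write $W'\Subset W$ if $\overline{W'}$ is a compact subset of $W$.
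\item $h_W$ is the precosheaf equal to $\RR$ on the opens containing $W$ and to $0$ on the others. Tensor products of precosheaves are taken open by open.
\end{itemize}

\subsection{The Functional-Analytic Setting}\label{sec:FA}

Complexes are complexes of differentiable vector spaces \cite[Appendix B]{CG}, with the tensor product of $C^\infty$-modules, which represents multilinear maps. For a manifold $T$, the functor $Y\mapsto Y(T)$ is exact by partitions of unity. It is corepresented by an object $\RR\langle T\rangle$, and $\underline{\Hom}(\RR\langle T\rangle,Y)=C^\infty(T,Y)$. Hence $\RR\langle T\rangle\otimes\RR\langle T'\rangle=\RR\langle T\times T'\rangle$. The tori give compact projective generators, so complexes carry the usual projective monoidal model structure.

Call a complex $Y$ \emph{integrable} if
\[
C^\infty(\RR,Y)\to Y\oplus C^\infty(\RR,Y),\qquad c\mapsto(c(0),c'),
\]
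is a quasi-isomorphism. Complexes of convenient vector spaces are integrable. The integrable complexes are the local objects for the tensor products of the map
\begin{equation}\label{eq:loc}
(\delta_0,\partial_t):\RR\oplus\RR\langle\RR\rangle\to\RR\langle\RR\rangle
\end{equation}
with the generators. They therefore form a presentable, stable, symmetric monoidal localization $\cV_0$ of the derived $\infty$-category.

Observables are infinite products over the Taylor order, and products do not commute with directed unions of opens. As in \cite[Appendix C]{CG}, we therefore retain the filtration by Taylor order and complete with respect to it. A \emph{filtered complex} is a diagram $\cdots\to F^{k+1}\to F^k\to\cdots$ with $k\in\mathbb Z$, and a weak equivalence is a quasi-isomorphism on each $F^k$. Products preserve filtrations, and brackets map $F^j\otimes F^k$ to $F^{j+k-2}$. We suppress the resulting shifts of filtration, which are invertible operations.

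Let $\cV$ be the $\infty$-category of complete filtered objects of $\cV_0$. It is a symmetric monoidal localization of filtered complexes. On $\cV$, the functor $\gr$ is conservative, symmetric monoidal and colimit preserving \cite{GP}. The complexes of observables are local objects, so maps into them may be computed in $\cV$.

We need one computation in $\cV_0$. It combines the special curve lemma of \cite{KM} with a trace-class argument in the style of Clausen and Scholze \cite{CS}. Let $\mathfrak s$ be the space of rapidly decreasing sequences, and let $\hot$ be the tensor product of convenient vector spaces.

\begin{lemma}\label{lem:tensor}
If $X$ and $Y$ are retracts of countable sums of copies of $\mathfrak s$, then $X\otimes Y\to X\hot Y$ is an equivalence in $\cV_0$.
\end{lemma}

This applies to spaces of compactly supported smooth sections, by partitions of unity and Fourier series. At a boundary one also uses Seeley extension, and division by $t$ if there is a Dirichlet condition.

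\begin{proof}
Countable sums of convenient spaces are also sums of differentiable vector spaces, so we may take $X=Y=\mathfrak s$. Since \eqref{eq:loc} is invertible in $\cV_0$, we can write $\delta_1=\delta_0\circ c+\partial_t\circ\mathrm I$ for a morphism $\mathrm I:\RR\to\RR\langle\RR\rangle$. If $Z,Z'$ are convenient and $g:Z\to C^\infty(\RR,Z')$, then the composite of $1\otimes\mathrm I$ with $Z\otimes\RR\langle\RR\rangle\to Z'$ is $\int_0^1g$. To see this, compose the equation defining $\mathrm I$ with the antiderivative of $g$ that vanishes at $0$.

Given countably many bounded subsets of $\mathfrak s$, there is one positive $\lambda\in\mathfrak s$ such that each is dominated by a multiple of $\lambda$. Apply this to the derivatives of a smooth map from a torus. It follows that, as differentiable vector spaces,
\[
\mathfrak s=\colim_\lambda\lambda\ell^\infty,\qquad
\mathfrak s\hot\mathfrak s=\colim_\lambda(\lambda\otimes\lambda)\ell^\infty(\mathbb N^2).
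\]
After rescaling, the transition from $\lambda$ to $\mu=\sqrt\lambda$ is multiplication by $\mu$, respectively by $\mu\otimes\mu$.

Choose functions $\psi_n$ supported in $(\frac1{n+1},\frac1n)$, with $\int\psi_n^2=1$ and with each derivative bounded polynomially in $n$. Then $a(t)=\sum\sqrt{\mu_n}\,\psi_n(t)e_n$ is a smooth curve in $\ell^1\subset\ell^\infty$. Composing $a\otimes a$ with $\mathrm I$ gives $k:\RR\to\ell^1\otimes\ell^\infty$ in $\cV_0$. Contraction with $k\otimes k$ is a map $\ell^\infty(\mathbb N^2)\to\ell^\infty\otimes\ell^\infty$. By the first paragraph, both of its composites with the canonical map in the other direction are $\mu\otimes\mu$. The canonical map is thus an equivalence of ind-objects, and so of their colimits.
\end{proof}

\section{The Homotopy Theory of $\PO$-Factorization Algebras}\label{sec:homotopy}

In this section the underlying manifold is arbitrary and may have a boundary.

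\subsection{Factorization Algebras and their Cotangent Cosheaves}\label{sec:defs}

A unital $\PO$-prefactorization algebra is the same as a precosheaf of unital $\PO$-algebras in which elements coming from disjoint opens have bracket zero. The factorization products are given by extension followed by multiplication. The projective model structure transfers to these algebras, since polynomial forms on $\Delta^1$ provide path objects. We write $\Map$ for the derived mapping space. The operations with inputs in $W_1,\dots,W_k$ form a finite sum of shifts of $h_{\bigcup W_j}$. As we are in characteristic zero, a cofibrant algebra is therefore cofibrant as a precosheaf.

\begin{definition}
A $\PO$-prefactorization algebra is a \textbf{factorization algebra} if its image in $\cV$ satisfies codescent for Weiss covers, which are the covers in which every finite subset lies in some member. The conditions of being multiplicative and of being topological along $\Rp$ are also imposed in $\cV$.
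\end{definition}

The next lemma is a version for Weiss covers of a familiar statement; compare \cite[Section 8.2]{Gi}.

\begin{lemma}\label{lem:cosheaf}
A multiplicative $\PO$-factorization algebra $\cF$ is a cosheaf, for the ordinary topology, with values in commutative algebras in $\cV$.
\end{lemma}

\begin{proof}
It suffices to treat the empty set, directed unions and unions of two opens. The first case is part of multiplicativity. A directed union is a Weiss cover, and filtered colimits of algebras are computed in $\cV$.

Let $W=W_1\cup W_2$. Choose a continuous $g:W\to[0,1]$ equal to $0$ off $W_2$ and to $1$ off $W_1$. Let $\cS$ be the poset of opens $V\subseteq W$ such that $g(V)$ omits a point of $(0,1)$. We claim that for any opens $V_1,\dots,V_k\subseteq W$,
\begin{equation}\label{eq:desc}
\colim_{V\in\cS}\ \bigotimes_j\cF(V\cap V_j)\simeq\bigotimes_j\cF(V_j).
\end{equation}
Let $\cS_k$ be the sieve of tuples $(O_j\subseteq V_j)_j$ with $\bigcup O_j\in\cS$. The functor $V\mapsto(V\cap V_j)_j$ from $\cS$ to $\cS_k$ is a right adjoint, so it is cofinal. The functor $(O_j)\mapsto\bigotimes\cF(O_j)$ has codescent for the topology generated by Weiss covers in one variable at a time. The sieve $\cS_k$ is covering for that topology. Indeed, cover $V_1$ by the sets $V_1\setminus g^{-1}(T_1)$, with $T_1\subset(0,1)$ a compact interval of positive length. Given $T_1$, cover $V_2$ in the same way using intervals $T_2\subseteq T_1$, and continue. Each resulting tuple avoids $g^{-1}(T_k)$. This proves \eqref{eq:desc}.

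By \eqref{eq:desc} and the bar construction, the map
\[
\cF(V\cap W_1)\otimes_{\cF(V\cap W_1\cap W_2)}\cF(V\cap W_2)\to\cF(V)
\]
for $V=W$ is the colimit of the same maps for $V\in\cS$. Each such $V$ is the disjoint union of an open subset of $W_1$ and an open subset of $W_2$. The map is plainly an equivalence for either piece, and hence for $V$ by multiplicativity.
\end{proof}

For a commutative algebra $R$ with an augmentation, let $\Cot(R)=\mathbb L_R\otimes_R\RR$ be the derived indecomposables. This functor preserves colimits and commutes with the passage to $\cV$. So an augmentation of the global sections of a multiplicative factorization algebra $\cF$ gives a $\cV$-valued cosheaf $\Cot(\cF)$. The augmentation need not preserve brackets.

\subsection{The Connected Tensor Product}

Call a tuple of opens $(W_1,\dots,W_m)$ \emph{disconnected} if its intersection graph is disconnected. For precosheaves $X_1,\dots,X_m$, let $\odot(X_1,\dots,X_m)(W)$ be the quotient of $\bigotimes X_j(W)$ by the images of $\bigotimes X_j(W_j)$ for all disconnected tuples in $W$. We abbreviate $\odot(X,\dots,X)$ to $\odot^mX$.

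The precosheaf $\odot(h_{W_1},\dots,h_{W_m})$ is zero if the tuple is disconnected and is $h_{\bigcup W_j}$ otherwise. Hence $\odot$ preserves cofibrant objects. Its derived functor, denoted by the same symbol, is
\begin{equation}\label{eq:odot}
W\longmapsto\cone\Bigl(\colim_{(W_j)\text{ disconnected in }W}\ \bigotimes X_j(W_j)\to\bigotimes X_j(W)\Bigr),
\end{equation}
as one checks on the generators $h_{W_j}$. This formula also makes sense in $\cV$.

We use Verdier duality in the following form \cite[Theorem 5.5.5.1]{HA}: on a locally compact Hausdorff space, $\mathsf X\mapsto\Gamma_c(-,\mathsf X)$ is an equivalence from $\cV$-valued sheaves to $\cV$-valued cosheaves. The K\"unneth and projection formulas and the open-closed fiber sequences hold for such sheaves \cite{Vo}.

\begin{lemma}\label{lem:odot}
If $X_j=\Gamma_c(-,\mathsf X_j)$ are cosheaves, then $\odot(X_1,\dots,X_m)\simeq\Gamma_c(-,\mathsf X_1\otimes\cdots\otimes\mathsf X_m)$. Moreover, the natural map $\odot(X_1,\dots,X_m)\to\odot(\odot(X_1,\dots,X_{m-1}),X_m)$ is an equivalence.
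\end{lemma}

\begin{proof}
By the K\"unneth formula, $\bigotimes X_j(W_j)=\Gamma_c(W^m,\RR_{\prod W_j}\otimes\boxtimes_j\mathsf X_j)$, where $\RR_O$ is the constant sheaf on $O$ extended by zero. The disconnected tuples whose product contains a given point of $W^m$ form a cofiltered poset if the point is off the small diagonal $\Delta$. There are none if it is on $\Delta$. So $\colim\RR_{\prod W_j}=\RR_{W^m\setminus\Delta}$, and \eqref{eq:odot} is $\Gamma_c(\Delta,\boxtimes_j\mathsf X_j)$. The iterated product is given by \eqref{eq:odot} for a larger sieve of tuples whose products still miss $\Delta$, and the same computation applies to it.
\end{proof}

\subsection{Mapping Spaces}

We recall the Koszul bar construction of a non-unital $\PO$-algebra $R$; see \cite[Chapters 11 and 13]{LV}. Let $Q=\mathrm{coLie}(R[1])[-1]$ be the Harrison complex. We call its elements \emph{words}, and their tensor factors \emph{letters}. The bar construction is $\bigoplus_{m\geq1}\Sym^mQ$. Its differential is that of $Q$, plus a term that merges two words by bracketing a letter of one with a letter of the other.

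For a second algebra $R'$, the complex $\prod_{m\geq1}\Hom(\Sym^mQ,R')[-1]$ is a dg Lie algebra. The bracket of $g$ and $g'$ has two parts.
\begin{itemize}
\item The \emph{Poisson part} distributes the words between $g$ and $g'$ and brackets the values.
\item The \emph{product part} splits one word by the cobracket, gives one half to each of $g$ and $g'$, distributes the other words, and multiplies the values.
\end{itemize}
For prefactorization algebras $\cF,\cF'$, form $Q$ from $\cF$ open by open, and put
\[
\fg(\cF,\cF')=\prod_{m\geq1}\Hom\bigl((\odot^mQ)_{\bS_m},\cF'\bigr)[-1].
\]
These are the natural transformations that vanish whenever the words fall into two nonempty groups supported in disjoint opens. The differential and the Poisson part preserve this condition, since brackets between disjoint opens vanish in $\cF$ and in $\cF'$. The product part preserves it because one of $g,g'$ receives words from both groups. So $\fg(\cF,\cF')$ is a dg Lie algebra. It is pronilpotent for the filtration by the number of letters. Write $\MC_\bullet$ for the simplicial set of Maurer-Cartan elements \cite{Hi,Ge}.

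\begin{proposition}\label{prop:MC}
If $\cF$ is cofibrant, then $\Map(\cF,\cF')$ is the union of those components of $\MC_\bullet\fg(\cF,\cF')$ on which the one-letter term preserves the cohomology class of $1\in\cF(\emptyset)$.
\end{proposition}

The proof needs a combinatorial lemma. For a finite simple graph $\Gamma$, let $\mathfrak l_\Gamma$ be the Lie algebra generated by the vertices, with non-adjacent vertices commuting. Let $\Lie(\Gamma)$ be its multilinear part. Put
\[
\mathsf L(\Gamma)=\bigoplus_\sigma\Lie(\Gamma/\sigma),
\]
where $\sigma$ runs over the partitions of the vertices into connected blocks. The differential replaces a block by the sum of the brackets of its splittings into two connected blocks. Degrees and signs are inherited from the Koszul complex of the Lie operad, of which $\mathsf L(\Gamma)$ is a quotient. The next lemma is the Koszul property of the Lie contractad, due to Lyskov \cite{Ly}. We include a short proof.

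\begin{lemma}\label{lem:graph}
If $\Gamma$ has at least two vertices, then $\mathsf L(\Gamma)$ is acyclic.
\end{lemma}

\begin{proof}
Let $e$ be an edge. Substituting the bracket of its endpoints for the contracted vertex gives a right exact sequence
\[
\Lie(\Gamma/e)\to\Lie(\Gamma)\to\Lie(\Gamma\setminus e)\to0.
\]
It is a summand of the analogous right exact sequence for the multilinear parts of $\Sym(\mathfrak l_\Gamma)$. By Poincar\'e-Birkhoff-Witt, the dimension of such a multilinear part is the number of orderings of the vertices up to commutation. This is the number $a(\Gamma)$ of acyclic orientations. Since $a(\Gamma)=a(\Gamma/e)+a(\Gamma\setminus e)$ \cite{St}, the first map is injective.

The kernel of the surjection $\mathsf L(\Gamma)\to\mathsf L(\Gamma\setminus e)$ thus has two kinds of summands. The first kind is $\Lie(\Gamma/\sigma)$, where $e$ is a bridge of a block of $\sigma$. The second is $\Lie((\Gamma/\sigma')/e)$, where $e$ is the only edge between two blocks of $\sigma'$. The summands of the second kind form a subcomplex. The component of the differential from the first kind to the second cuts the bridge, and it is an isomorphism. So the kernel is acyclic. Deleting all the edges in turn, we reach the zero complex.
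\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:MC}]
We first ignore units. Maurer-Cartan elements are the maps to $\cF'$ from the cobar construction $\widetilde\cF$, which is the free non-unital $\PO$-prefactorization algebra on $\bigoplus_m(\odot^mQ)_{\bS_m}$ with the cobar differential. The filtration by the number of letters shows that $\widetilde\cF$ is cofibrant.

We claim that $\widetilde\cF\to\cF$ is a weak equivalence. The one-letter part is $\cF$, so we must show that the graded piece with $k\geq2$ letters is acyclic. This piece depends only on the underlying precosheaf of $\cF$. Filtering by cells and using the exactness of coinvariants, we reduce to the multilinear part in $k$ generators supported on opens $W_1,\dots,W_k$.

Now filter by the number of words. In the associated graded, a commutative factor contributes $\mathsf L(\Gamma)$, where $\Gamma$ is the intersection graph of the supports of its words. By Lemma \ref{lem:graph}, only the terms in which every factor is a single word survive. These form the arity $k$ part of the Koszul complex $\mathrm{Com}\circ\mathrm{coLie}$, which is acyclic. This proves the claim.

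Tensoring $\cF'$ with polynomial forms on simplices gives a simplicial frame. As usual, comparing the towers defined by the number of letters then identifies the non-unital mapping space with $\MC_\bullet\fg(\cF,\cF')$.

Finally, non-unital maps from $\cF$ are unital maps from its unitalization $\cF^+\cong\RR\times\cF$. We recover $\cF$ by inverting an idempotent $x\in\cF^+(\emptyset)$. Elements supported on $\emptyset$ are Poisson central. So this is achieved, as for commutative algebras, by attaching cells $y,z$ on $\emptyset$ with $dz=xy-1$. The space of extensions of a map over these cells is contractible if the class of $x$ is sent to $1$, and is empty otherwise.
\end{proof}

\section{The Observables of a Poisson BV Theory and of its Bulk}\label{sec:obs}

\subsection{The Two Algebras of Observables}\label{sec:recall}

We recall what we need from \cite[Sections 3 and 4]{R}. A Poisson BV theory consists of a graded bundle $L$ on $N$, polydifferential operators $\ell_k$ making $\sL[-1]$ an $L_\infty$-algebra, and polydifferential operators $\Pi^{(r)}:\sL^r\times\sL^!\to\sL$. The latter are the Taylor components of an invariant Poisson bivector $s\mapsto\Pi_s$ of degree $+1$. The algebra $\cA(U)$ consists of the formal power series on $\sL(U)$ with \emph{smooth first derivative}, meaning that the derivative takes values in $\sL^!_c(U)$. It carries the Chevalley-Eilenberg differential $d_\cA$ and the bracket defined by $\Pi$.

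A bulk field is a pair consisting of a \emph{base field} $\phi\in\sL\hot\Omega$ and a \emph{fiber field} $\beta\in\sL^!\hot\ODir$. We have $\cG=\prod_{p,q\geq0}\cG_{p,q}$. Here $\cG_{p,q}$ consists of the functionals of $p$ base fields and $q$ fiber fields whose derivative in each slot is a smooth, compactly supported bulk field. The bracket pairs base derivatives with fiber derivatives. The differential is $d+\delta$, where $d$ is the de Rham differential in $t$ and $\delta$ comes from the $\ell_k$ and the $\Pi^{(r)}$. The \emph{form degree} of a functional is the number of its inputs that are one-forms in $t$. The operations change these degrees as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
 & d & \ell_k & \Pi^{(r)} & \{\cdot,\cdot\}\\ \hline
(p,q) & (0,0) & (k-1,0) & (r-1,1) & (-1,-1)\\
\text{form degree} & -1 & 0 & 0 & -1
\end{array}
\end{equation}
We regard $\cG_{p,q}$ as a complex with differential $d+\ell_1$.

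The map $\pi$ is pullback along $s\mapsto(\phi,\beta)=(s\otimes1,0)$. Fix $\alpha\in\Omega^1_c$ with $\int\alpha=1$, and let $J_0:\cA\to\rho_*\cG$ be pullback along $(\phi,\beta)\mapsto\int\alpha\wedge\phi$.

\begin{lemma}[{\cite[Lemmas 4.1 and 4.2]{R}}]\label{lem:R}
The map $\pi$ is a map of dg commutative algebras and a filtered quasi-isomorphism. There is an operator $\eta$ on $\rho_*\cG$ with $[d,\eta]=1-J_0\pi$. It acts only on the $t$-variables, preserves $(p,q)$, and raises the form degree by one.
\end{lemma}

The operator $\eta$ is induced by antiderivatives in $t$, normalized to have $\alpha$-mean zero on base fields and to vanish at $0$ on fiber fields. The retraction constructed in \cite{R} is filtered because neither $\eta$ nor $\delta$ lowers $p+q$.

\subsection{Regular Theories}

\begin{definition}\label{def:regular}
The theory $\cT$ is \textbf{regular} if, for each neighborhood $O$ of the diagonal in $N\times N$, there is an operator $P_N$ of degree $-1$ on sections of $L$ with the following properties. Its kernel is supported in $O$. Both it and its transpose map compactly supported smooth sections continuously to smooth sections. The operator $S_N=1-[\ell_1,P_N]$ has a smooth kernel.
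\end{definition}

If $(\sL,\ell_1)$ is elliptic, one obtains $P_N$ by cutting off a pseudodifferential parametrix \cite{AB}. For the rest of this section, $\cT$ is regular.

We extend the parametrices to $M$. Choose $\sigma\in C_c^\infty(0,\epsilon)$ with integral $1$, and define operators on $\Omega$ by
\[
(S_t\omega)(t)=\int\sigma(v)\,\omega(t+v)\,dv,\qquad
P_t(g\,dt)(t)=-\int\sigma(v)\Bigl(\int_t^{t+v}g\Bigr)dv.
\]
Then $[d,P_t]=1-S_t$. The kernel $\sigma(t'-t)$ of $S_t$ is smooth and vanishes near $t'=0$, and the transposes of $S_t$ and $P_t$ preserve $\ODir$. On base fields put
\[
S=S_N\otimes S_t,\qquad P=P_N\otimes1+S_N\otimes P_t,\qquad\text{so that}\quad[d+\ell_1,P]=1-S.
\]
The transposes $S^T,P^T$ act on fiber fields. The kernel of $S$ is smooth. For a fixed complete metric, all these kernels can be supported within any given distance of the diagonal.

The linear observables form the cosheaves
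\[
E=\cG_{1,0}=(\sL^!\hot\ODir)_c[1],\qquad E'=\cG_{0,1}=(\sL\hot\Omega)_c[1].
\]
For a nonempty interval $I$, integration in $t$ and the Poincar\'e lemma give
\begin{equation}\label{eq:values}
E(U\times I)\simeq\sL^!_c(U),\qquad
E'(U\times I)\simeq\begin{cases}\sL_c(U)&0\notin I,\\0&0\in I.\end{cases}
\end{equation}

\begin{lemma}\label{lem:sym}
Multiplication is an equivalence $\Sym^pE\otimes\Sym^qE'\to\cG_{p,q}$ in $\cV$. The algebra $\cG$ is a multiplicative factorization algebra, topological along $\Rp$. Taking linear terms gives an equivalence $\Cot(\rho_*\cG)\to\rho_*E$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tensor}, the source of the first map is the subcomplex of functionals with smooth kernel. For this subcomplex and for $\cG_{p,q}$, the value on $W$ is the union of the values on the $W'\Subset W$. Fix $W'$ and take $S,P$ supported near enough to the diagonal. Precomposition with $S$ or $S^T$ in every slot maps $\cG_{p,q}(W')$ to smooth kernels on $W$. It is homotopic to the inclusion by the operator $\sum1\otimes\cdots\otimes P\otimes S\otimes\cdots\otimes S$, with transposes in the fiber slots. This homotopy preserves smooth first derivatives and also smooth kernels. The first statement follows.

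Filtering by $q$ to account for $\Pi^{(0)}$, we get $\gr^k\cG\simeq\Sym^k(\gr^1\cG)$, and $\gr^1\cG$ is an extension of $E$ by $E'$. This gives multiplicativity. It gives Weiss codescent because the $k$-th powers of the members of a Weiss cover of $W$ cover $W^k$. It also shows that $\Cot(\cG)\simeq\gr^1\cG$. The remaining claims follow from \eqref{eq:values}.
\end{proof}

Put $D=E[-1]$. The bracket is a pairing $E'\otimes D\to\RR$ of degree zero which vanishes on disjoint supports. The next lemma says that it is perfect in the sense we need.

\begin{lemma}\label{lem:duality}
For a $\cV$-valued cosheaf $X$ and precosheaf $Y$ on $M$, contraction is an equivalence
\[
\RHom(X,E'\otimes Y)\to\RHom(\odot(X,D),Y).
\]
\end{lemma}

\begin{proof}
The target is $\RHom(X,Y')$, where $Y'(W)=\underline{\RHom}(\odot(h_W,D),Y)\in\cV$. Contraction is induced by a map $c:E'\otimes Y\to Y'$.

For compact $K$, put $D[K]=\cone(D(M\setminus K)\to D(M))$. By excision, $M$ may be replaced here by any open neighborhood of $K$. By \eqref{eq:odot}, the value of $\odot(h_W,D)$ on $V\supseteq W$ is $\cone(D(V\setminus\overline W)\to D(V))$. So for $W_0\Subset W_1\Subset M$, the structure map of $Y'$ factors as
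\begin{equation}\label{eq:factor}
Y'(W_0)\to\underline{\RHom}(D[\overline W_0],Y(W_1))\to\underline{\RHom}(D[\overline W_1],Y(W_1))\to Y'(W_1).
\end{equation}
The middle map comes from the restriction $D[\overline W_1]\to D[\overline W_0]$.

Choose $\psi\in C^\infty_c(W_1)$ equal to $1$ near $\overline W_0$, and take $S,P$ supported sufficiently near the diagonal. Multiply the kernel of $S$ by $\psi$ in the second variable. The result lies in $E'(W_1)\hot D(M)$, and its differential lies in $E'(W_1)\hot D(M\setminus\overline W_0)$. By Lemma \ref{lem:tensor}, it defines a morphism
\[
k:\RR\to E'(W_1)\otimes D[\overline W_0]
\]
in $\cV$, whose contractions can be computed with smooth kernels. Contracting the first factor gives $\psi S^T:D[\overline W_1]\to D[\overline W_0]$, which is homotopic to the restriction by means of $P^T$. Contracting the second gives $S:E'(W_0)\to E'(W_1)$, which is homotopic to the inclusion by means of $P$.

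Let $b:Y'(W_0)\to E'(W_1)\otimes Y(W_1)$ be the first map of \eqref{eq:factor} followed by evaluation on $k$. The two homotopies show that $cb$ and $bc$ are the structure maps of $Y'$ and of $E'\otimes Y$. Let $Z$ be the fiber of $c$. Applying this to two successive inclusions, we find that $Z(V_0)\to Z(V_1)$ is null whenever $V_0\Subset V_1$.

It remains to deduce that $\RHom(X,Z)=0$. For any precosheaf $X$, put $X^\circ(W)=\colim_{W'\Subset W}X(W')$. This operation preserves colimits, and $X^\circ\simeq X$ for a cosheaf. Since the objects $h_W\otimes T$ with $T\in\cV$ generate all precosheaves, it suffices to show that $\underline{\RHom}(h_W^\circ,Z)=0$. We have $h_W^\circ=\colim_{V\Supset W}h_V$, so this object is $\lim_{V\Supset W}Z(V)$. The system is either empty or pro-zero, so its limit vanishes.
\end{proof}

\section{The Proofs of the Main Results}\label{sec:proofs}

\subsection{The Strict Correspondence}

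Here $\cT$ is arbitrary. We correct $J_0$ one form degree at a time. Lemma \ref{lem:bicomplex} removes the errors of positive form degree, and the errors of form degree zero are treated by hand.

For $a\geq1$, let $K^a$ be the space of graded symmetric $a$-linear maps $\sL^!_c(N)^a\to\cG(M)$ of the following kind. Each $(p,q)$-component is the symmetrization of a finite sum of tensor products $\Lambda\otimes\kappa$, where:
\begin{itemize}
\item $\Lambda$ is the integral over $N$ of a polydifferential operator in the $a$ arguments $\theta_j\in\sL^!_c$, in $p$ sections of $L$, and in $q$ sections of $L^!$;
\item $\kappa$ is a multilinear functional on $\Omega^{\times p}\times\ODir^{\times q}$ whose derivative lies in $(\ODir)_c$ in each of the first $p$ slots and in $\Omega_c$ in each of the others.
\end{itemize}
Such a map sends $\sL^!_c(U)^a$ to $\rho_*\cG(U)$, naturally in $U$. The class of these maps is closed under $d$, $\delta$, $\eta$ and, by integration by parts on $N$, under brackets. Define $\partial:K^a\to K^{a+1}$ by
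\[
(\partial g)(\theta_0,\dots,\theta_a)=\sum_j\pm\{J_0\theta_j,\,g(\theta_0,\dots,\widehat{\theta_j},\dots,\theta_a)\},
\]
with Koszul signs. The operator $\{J_0\theta,\cdot\}$ is differentiation in the direction $\beta=\theta\otimes\alpha$. So $\partial^2=0$ and $d\partial+\partial d=0$, and $\partial$ lowers both $q$ and the form degree by one.

\begin{lemma}\label{lem:bicomplex}
Let $a\geq2$ and $z\in K^a$, with $\partial z=0$.
\begin{enumerate}
\item[(a)] We have $z\in\partial K^{a-1}$.
\item[(b)] If also $dz=0$ and $z$ has positive form degree, then $z=du$ for some $u\in K^a$ with $\partial u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\chi(t)=\int_t^\infty\alpha$, so that $\int\chi\alpha=\frac12$. Let $h:K^a\to K^{a-1}$ substitute $2\int_{\Rp}\chi\beta\in\sL^!$ for one argument $\theta$. Then $[\partial,h]$ is the Euler operator that counts the arguments $\theta$ together with the polynomial degree in the component $\alpha\cdot2\int\chi\beta$ of $\beta$. On each $(p,q)$-component it is diagonalizable with eigenvalues in $\{a,\dots,a+q\}$. So it is invertible, which proves (a).

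For (b), treat each $(p,q)$-component separately, by induction on $q$ for all $a$ at once. By Lemma \ref{lem:R}, $z=du_0$ with $u_0=\eta z$. If $q=0$, then $\partial u_0=0$. Otherwise $\partial u_0\in K^{a+1}$ is closed under $d$ and $\partial$, has the same form degree as $z$, and has $q-1$ fiber inputs. By induction and (a), $\partial u_0=d\partial u_1$ with $u_1\in K^a$. Take $u=u_0+du_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
Let $\gamma\in K^1$ have degree zero and no constant term. The formula $\langle\theta,\boldsymbol\gamma(\phi,\beta)\rangle=\gamma(\theta)(\phi,\beta)$ defines a formal map $\boldsymbol\gamma$ from the fields on $U\times\Rp$ to $\sL(U)$, compatibly with restriction. By the chain rule, pullback along $\boldsymbol\gamma$ preserves smooth first derivatives. So it is a filtered map $J:\cA\to\rho_*\cG$ of precosheaves of graded commutative algebras. We take $\gamma$ to be $J_0$ plus terms of positive form degree, so that $\pi J=\id$. We must arrange the vanishing of
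\[
e_1(a)=(d+\delta)Ja-Jd_\cA a,\qquad e_2(a,b)=\{Ja,Jb\}-J\{a,b\}.
\]
On linear observables these errors are elements of $K^1$ and $K^2$. By the chain rule, their values in general are obtained by substituting for $\theta$ the derivatives of $a$ and $b$ at $\boldsymbol\gamma(\phi,\beta)$. Hence, if they have form degree at least $j$ on linear observables, the same holds on all observables.

The axioms of the two $\PO$-algebras give
\begin{gather*}
(d+\delta)e_1(a)=-e_1(d_\cA a),\\
(d+\delta)e_2(a,b)=\pm\{e_1a,Jb\}\pm\{Ja,e_1b\}-e_1\{a,b\}\pm e_2(d_\cA a,b)\pm e_2(a,d_\cA b),\\
\sum_{\mathrm{cyclic}}\pm\bigl(\{Ja,e_2(b,c)\}+e_2(a,\{b,c\})\bigr)=0.
\end{gather*}
Suppose that both errors have form degree at least $j$, and let $z_1\in K^1$ and $z_2\in K^2$ be their parts of form degree $j$. By \eqref{eq:table}, the parts of form degree $j-1$ of the three identities read
\[
dz_1=0,\qquad dz_2=\pm\partial z_1,\qquad\partial z_2=0.
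\]
Adding to $\gamma$ an element $g$ of form degree $j+1$ changes $(z_1,z_2)$ by $(dg,\partial g)$ and creates no error of lower form degree.

We first remove $z_1$. Since $\pi$ is a cochain map with $\pi J=\id$, we have $\pi e_1=0$, and so $\pi z_1=0$. By Lemma \ref{lem:R}, adding $g=-\eta z_1$ makes $z_1$ vanish. After this change, $dz_2=\partial z_2=0$.

We claim that now $z_2=du$ with $\partial u=0$. For $j\geq1$ this is Lemma \ref{lem:bicomplex}(b). For $j=0$ we began with $J=J_0$, so the correction $g$ has $q\leq1$. Hence $z_2=\partial g-J_0\{\cdot,\cdot\}$ has $q=0$. At a constant base field $s$, the part of $g(\theta)$ linear in $\beta$ is
\[
\pm\int_{\Rp}\alpha(t)\int_0^t\langle\theta,\Pi_s\beta\rangle=\pm\int_{\Rp}\chi\,\langle\theta,\Pi_s\beta\rangle.
\]
So each of the two terms of $\pi(\partial g)(\theta,\theta')$ equals $(\int\chi\alpha)\{\theta,\theta'\}=\frac12\{\theta,\theta'\}$. This is the computation of \cite[Lemma 4.4]{R}, with the same signs. Thus $\pi z_2=0$, and $z_2=du$ for $u=\eta z_2$. As $u$ has $q=0$, we have $\partial u=0$. This proves the claim.

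By Lemma \ref{lem:bicomplex}(a), $u=\partial u'$ with $u'\in K^1$ of form degree $j+2$. Adding $du'$ to $\gamma$ keeps $z_1=0$ and changes $z_2$ by $\partial du'=-z_2$. Both errors now have form degree at least $j+1$.

A term of form degree $j$ has at least $j$ inputs, so each Taylor coefficient of $\gamma$ is changed only finitely often. In the limit, $e_1=e_2=0$. The resulting $J$ preserves differentials, products, brackets and extension maps, and hence factorization products. It is a filtered quasi-isomorphism because $\pi$ is one and $\pi J=\id$.
\end{proof}

\subsection{The Universal Property}

Now $\cT$ is regular. Lemma \ref{lem:normal} collects the facts about the half-line that we use. Lemma \ref{lem:key} compares the obstruction complexes on $M$ and on $N$. Theorem \ref{thm:terminal} then follows by induction on a weight.

\begin{lemma}\label{lem:normal}
The following statements hold for $\cV$-valued precosheaves.
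\begin{enumerate}
\item[(a)] For a cosheaf $X$ on $M$, the map $\RHom(X,\cG_{p,0})\to\RHom(\rho_*X,\rho_*\cG_{p,0})$ is an equivalence.
\item[(b)] For a cosheaf $X$ on $N$ and a precosheaf $Y$ topological along $\Rp$, the map $\RHom(i_*X,Y)\to\RHom(X,\rho_*Y)$ is an equivalence.
\item[(c)] If a cosheaf $X$ on $M$ is topological along $\Rp$ and $\rho_*X\simeq0$, then $\rho_*\odot^rX\simeq0$ for all $r\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a precosheaf $Y$ on $M$, put $Y^\sharp(W)=Y(\rho(W)\times\Rp)$. Then $\RHom(\rho_*X,\rho_*Y)=\RHom(X,Y^\sharp)$. Boxes form a basis closed under intersection, so a cosheaf is the left Kan extension of its restriction to boxes. Maps out of a cosheaf may therefore be computed on boxes.

For $Y=\cG_{p,0}$, the map $Y\to Y^\sharp$ is an equivalence on all boxes, by Lemma \ref{lem:sym} and \eqref{eq:values}. This proves (a). In (b), it is an equivalence on the boxes that meet the boundary. These form an upward closed family, outside which $i_*X$ vanishes. This proves (b).

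For (c), write $X=\Gamma_c(-,\mathsf X)$. For $0\leq a\leq b$,
\[
\Gamma_c(U\times[a,b],\mathsf X)=\cone\bigl(X(U\times[0,a))\oplus X(U\times(b,\infty))\to X(U\times\Rp)\bigr)\simeq X(U\times(b,\infty))[1].
\]
So restriction to a smaller compact interval is an equivalence. The direct image on $N$ of $\mathsf X|_{N\times[a,b]}$ is thus independent of $[a,b]$, and agrees with the direct image $\mathsf X_0$ of $\mathsf X$. The counit $\rho^{-1}\mathsf X_0\to\mathsf X$ is then an equivalence on each $\Gamma_c(U\times[a,b],-)$. Removing endpoints shows that it is an equivalence on boxes, and hence an equivalence. So $\mathsf X^{\otimes r}\simeq\rho^{-1}(\mathsf X_0^{\otimes r})$. Now (c) follows from Lemma \ref{lem:odot}, the K\"unneth formula and $\Gamma_c(\Rp,\RR)=0$.
\end{proof}

Let $C$ be a cofibrant precosheaf on $M$ and $f:C\to E$ a map. For $r\geq1$ and $p\geq0$, put
\[
\cK_{r,p}(C)=\bigoplus_{m+q=r,\ m\geq1}\Hom\bigl((\odot^mC)_{\bS_m},\cG_{p,q}\bigr).
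\]
Its differential is the internal one plus the operator
\[
(\partial_fg)(c_0,\dots,c_m)=\sum_j\pm\{f(c_j),\,g(c_0,\dots,\widehat{c_j},\dots,c_m)\}.
\]
This complex has a finite filtration with quotients $\RHom(\odot^mC,\cG_{p,q})^{\bS_m}$. So it is invariant under maps over $E$ that are equivalences in $\cV$, and we extend it to all $C$ by cofibrant replacement. Define $\cK^N_{r,p}$ in the same way on $N$, with $\rho_*\cG$ in place of $\cG$.

\begin{lemma}\label{lem:key}
Suppose that, in $\cV$, the precosheaf $C$ is a cosheaf topological along $\Rp$ and $\rho_*f$ is an equivalence. Then the restriction $\cK_{r,p}(C)\to\cK^N_{r,p}(\rho_*C)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Lift $f$ to a cofibrant replacement of $E$, and use that replacement for $D=E[-1]$. Let $H=C\oplus D$ be the homotopy fiber of $f$, with $D$ as a subcomplex. Given $g$ in the $(m,q)$-summand of $\cK_{r,p}(C)$, put
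\[
\widehat g(c_1,\dots,c_m,x_1,\dots,x_q)=\pm\{x_1,\{\cdots\{x_q,g(c_1,\dots,c_m)\}\cdots\}\}\in\cG_{p,0}
\]
for $x_j\in D$. The operators $\{x_j,\cdot\}$ commute in the graded sense, so $\widehat g$ is symmetric in the $x_j$. It vanishes when the arguments fall into two groups with disjoint supports. Indeed, either both groups contain some $c_j$, or one group consists of $x_j$'s that commute with the value of $g$.

Under $g\mapsto\widehat g$, the operator $\partial_f$ becomes precomposition with the component $C\to D$ of the differential of $H$. We obtain a cochain map
\begin{equation}\label{eq:hat}
\cK_{r,p}(C)\to\Hom\bigl((\odot^rH)_{\bS_r}/(\odot^rD)_{\bS_r},\ \cG_{p,0}\bigr).
\end{equation}
Filter both sides by $m$. By Lemma \ref{lem:sym} and the Leibniz rule, the map on the $m$-th quotient is a nonzero multiple of the $\bS_m\times\bS_q$-invariant part of the $q$-fold contraction
\[
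\RHom\bigl(\odot^mC,\ (E')^{\otimes q}\otimes\cG_{p,0}\bigr)\to
\RHom\bigl(\odot(\underbrace{C,\dots,C}_m,\underbrace{D,\dots,D}_q),\ \cG_{p,0}\bigr).
\]
This is an equivalence, by $q$ applications of Lemmas \ref{lem:duality} and \ref{lem:odot}. So \eqref{eq:hat} is a quasi-isomorphism.

The cosheaf $H$ is topological along $\Rp$, and $\rho_*H\simeq0$. By Lemma \ref{lem:normal}(c) and (a), $\RHom(\odot^rH,\cG_{p,0})\simeq0$. Therefore
\begin{equation}\label{eq:indep}
\cK_{r,p}(C)\simeq\RHom(\odot^rD,\cG_{p,0})^{\bS_r}[-1],
\end{equation}
naturally in pairs $(C,f)$ satisfying the hypotheses. The right side does not involve $C$.

Put $C_\partial=i_*\rho_*C$. By Lemma \ref{lem:normal}(b), there is a map $C_\partial\to C$ that pushes forward to the identity. The pair $(C_\partial,f|_{C_\partial})$ again satisfies the hypotheses. So by \eqref{eq:indep} it suffices to prove the lemma for $C_\partial$. Its sheaf is supported on the boundary, so Lemma \ref{lem:odot} identifies $\odot^mC_\partial$ with $i_*\odot^m(\rho_*C)$. By Lemma \ref{lem:normal}(b), restriction is then an equivalence on each $\RHom(\odot^mC_\partial,\cG_{p,q})$.
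\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:terminal}]
By Theorem \ref{thm:strict} and Lemma \ref{lem:sym}, $(\cG,J)$ lies in $\Bulk(\cT)$. Let $(\cF,u)$ be any object. Take $\cF$ cofibrant, and choose a cofibrant replacement $\cF_N\to\rho_*\cF$. Restriction is a map of dg Lie algebras
\[
\fg=\fg(\cF,\cG)\longrightarrow\fg^N=\fg(\cF_N,\rho_*\cG).
\]
Let $y$ be a Maurer-Cartan element of $\fg^N$ that represents the equivalence $Ju^{-1}$. The condition on units in Proposition \ref{prop:MC} concerns only the empty set, so it can be checked on $N$. We must therefore show that the homotopy fiber $\Phi$ of $\MC_\bullet\fg\to\MC_\bullet\fg^N$ over $y$ is contractible.

\emph{The weight.} To a component with $m$ words and values in $\cG_{p,q}$ we assign the weight
\[
w=2m+p+2q-3.
\]
Weight $-1$ consists of the maps $Q\to\RR$, and weight $0$ of the maps $Q\to E$. By \eqref{eq:table}, the operations act as follows.
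\begin{itemize}
\item The differential of $Q$ and the operator $d+\ell_1$ preserve the weight.
\item Merging two words, $\ell_k$ and $\Pi^{(r)}$ raise it by $2$, $k-1$ and $r+1$, respectively.
\item On weights $w_1,w_2$, the Poisson part of the bracket has weight $w_1+w_2$. It vanishes if one weight is $-1$ or if both are $0$.
\item The product part of the bracket has weight $w_1+w_2+1$.
\end{itemize}
So the elements of weight greater than $w$ form a dg ideal $\fg_{>w}$. For $w\geq0$, the piece $\fg_w$ of weight $w$ is an abelian ideal of $\fg/\fg_{>w}$.

The spaces $\MC_\bullet(\fg/\fg_{>w})$ form a tower of Kan fibrations with limit equivalent to $\MC_\bullet\fg$, and likewise for $\fg^N$. Let $\Phi_w$ be the homotopy fiber over $y$ at stage $w$, so that $\Phi=\operatorname{holim}_w\Phi_w$. We show by induction that each $\Phi_w$ is contractible.

\emph{Weight $-1$.} A map to the constant precosheaf $\RR$ is a map from global sections. So the two spaces at this stage are the spaces of non-unital commutative algebra maps from $\cF(M)$ and from $\cF_N(N)$ to $\RR$. They are equivalent, and $\Phi_{-1}$ is contractible.

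\emph{The inductive step.} Let $w\geq0$, and let $x$ be the Maurer-Cartan element of $\fg/\fg_{>w-1}$ underlying a point of $\Phi_{w-1}$. Give $\fg_w$ the differential twisted by $x$. The obstruction to lifting $x$ lies in $H^2(\fg_w)$, and when it vanishes the space of lifts has homotopy groups $H^{1-k}(\fg_w)$. These descriptions are natural. So it suffices to show that the twisted map $\fg_w\to\fg^N_w$ is a quasi-isomorphism.

Let $\epsilon$ be the part of $x$ of weight $-1$. Twisting by $\epsilon$ changes the differential of each word. Let $C$ be $Q$ with this new differential. It is cofibrant, by the filtration by letters. It is the cotangent space at $\epsilon$ of the commutative cobar resolution of $\cF^+\cong\RR\times\cF$. Since $\epsilon$ is homotopic to the augmentation determined by $y$, it is unital, and so $C\simeq\Cot(\cF)$. By Lemma \ref{lem:cosheaf}, $C$ is a cosheaf in $\cV$. It is topological along $\Rp$ because $\cF$ is. The corresponding object for $\cF_N$ is a cofibrant replacement of $\rho_*C$.

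For $w=0$, the map $\fg_0[1]\to\fg_0^N[1]$ is $\RHom(C,E)\to\RHom(\rho_*C,\rho_*E)$. It is an equivalence by Lemma \ref{lem:normal}(a).

For $w\geq1$, the part of $x$ of weight $0$ is a map $f:C\to E$. The restriction of $x$ to $N$ is homotopic to the truncation of $y$. So $\rho_*f$ is homotopic to the composite of $\Cot(Ju^{-1})$ with $\Cot(\rho_*\cG)\to\rho_*E$, and it is an equivalence by Lemma \ref{lem:sym}. By the list above, the only terms of $[x,\cdot]$ that preserve the weight are the product part with $\epsilon$ and the Poisson part with $f$. The latter is $\partial_f$. Hence
\[
\fg_w[1]=\bigoplus_{2r+p-3=w}\cK_{r,p}(C),\qquad
\fg^N_w[1]=\bigoplus_{2r+p-3=w}\cK^N_{r,p}(\rho_*C).
\]
Lemma \ref{lem:key} completes the induction.
\end{proof}

\subsection{The Necessity of the Hypotheses}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) Consider compactly supported distributional kernels of operators on $\sL$. Call such a kernel \emph{good} if the operator and its transpose preserve smooth sections. Good kernels are closed under multiplication by smooth functions on $N\times N$. Indeed, such a function may be expanded locally in a Fourier series, and multiplication by an exponential in either variable increases each operator seminorm only polynomially in the frequency. So the locally good kernels form a bounded complex $\mathscr R$ of fine sheaves on $N\times N$, with differential $[\ell_1,\cdot]$. Let $\mathscr Q$ be its quotient by the smooth kernels.

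Let $U,V\subseteq N$ be open, and let $I_1,I_2\subset\RR_{>0}$ be disjoint intervals. As $\Pi^{(0)}=0$, the differential of $\gr\cG$ preserves $(p,q)$. Take $\gr^2$ of the multiplicativity equivalence for $U\times I_1$ and $V\times I_2$. Pass to the summand with one base input on the first set and one fiber input on the second. By Lemma \ref{lem:tensor}, the smooth kernels include quasi-isomorphically into the kernels with smooth first derivative. Contracting the two intervals by the Poincar\'e lemma, we find that $\Gamma_c(U\times V,\mathscr Q)$ is acyclic.

The stalk of $\mathscr Q$ at $(x,x')$ is the total cofiber of these complexes for $U\in\{N\setminus x,N\}$ and $V\in\{N\setminus x',N\}$. So $\mathscr Q$ is exact. For an open neighborhood $O$ of the diagonal, the extension by zero of $\mathscr Q|_O$ is again a bounded exact complex of fine sheaves, and its global sections are acyclic. The kernel of the identity is a closed global section. So $1-[\ell_1,P_N]$ is smooth for some section $P_N$ of $\mathscr R$ supported in $O$. Thus $\cT$ is regular.

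(b) All brackets in $\cF$ vanish, so $\cF$ is a $\PO$-prefactorization algebra. It is plainly topological along $\Rp$, with $\rho_*\cF=\cA$.

By Theorem \ref{thm:strict} and Lemma \ref{lem:sym}, $\gr^k\cF(W)\simeq\Gamma_c(\rho(W)^k,(\sL^!)^{\boxtimes k})_{\bS_k}$. Let $\{W_a\}$ be a Weiss cover of $W$, and put $W_T=\bigcap_{a\in T}W_a$ for finite nonempty $T$. For codescent it suffices to show that $\colim_T\RR_{\rho(W_T)^k}\simeq\RR_{\rho(W)^k}$. The stalk at $(x_1,\dots,x_k)\in\rho(W)^k$ is the chain complex of the simplicial complex of those $T$ for which $W_T$ meets every fiber $\rho^{-1}(x_j)$. This simplicial complex is nonempty. Given finitely many simplices, choose a point in each of the required intersections, and then a member $W_a$ containing all these points. Joining with $a$ cones off the given simplices. So the simplicial complex is contractible, and $\cF$ is a factorization algebra.

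A map $\cF\to\cG$ induces, on the cohomology of $\gr^1$, maps
\[
H^\bullet(\sL^!_c(U))\to H^\bullet(E(U\times O)),
\]
compatibly for all nonempty open $O\subseteq\Rp$. For $O=I_1\sqcup I_2$, the target is $H^\bullet(E(U\times I_1))\oplus H^\bullet(E(U\times I_2))$. By compatibility with $O=I_1$ and with $O=I_2$, the image lies in both summands, so it is zero. The map for $O=\Rp$ is then zero as well. If $\cF\to\cG$ became an equivalence under $\rho_*$, that map would be an isomorphism, by \eqref{eq:values}. This contradicts $H^\bullet(\sL^!_c(U))\neq0$.
\end{proof}

\end{document}
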